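\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{hypothesis}[equation]{Hypothesis}
\newtheorem{question}[equation]{Question}
\newtheorem{remark}[equation]{Remark}
\DeclareMathOperator{\MD}{MD}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
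\newcommand{\fp}{\mathfrak p}
\newcommand{\be}{\mathbf e}
\newcommand{\inv}{^{-1}}

\title{Discriminants and superrigidity of crystallographic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every crystallographic group, and in particular every finitely generated torsion-free virtually abelian group, is determined by its group $C^*$-algebra. The method is to read the discriminant of the algebra in low codimension only, following the reflexive hull discriminant of Chan, Gaddis, Won, and Zhang. The same idea solves the isomorphism problem for the group algebras of these groups in nonmodular characteristic. We also construct two nonisomorphic Bieberbach groups whose $C^*$-algebras are stably isomorphic.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

An algebra that is finite over its center carries discriminant ideals, and every isomorphism respects them. This has led to the computation of automorphism groups \cite{CPWZ}, to cancellation theorems \cite{BZ}, and to descriptions of Azumaya loci \cite{BY}. When the algebra is not free over its center, these ideals are hard to compute. Chan, Gaddis, Won, and Zhang \cite{CGWZ} showed that it often suffices to know the \emph{reflexive hull discriminant}, which can be found in codimension one, where the algebra is free. In this paper we apply their idea to a rigidity problem for operator algebras.

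\begin{definition}\label{def0.1}
\begin{enumerate}[(1)]
\item A discrete group $G$ is \emph{$C^*$-superrigid} if, for every discrete group $H$, a $*$-isomorphism $C^*_r(G)\cong C^*_r(H)$ implies that $G\cong H$.
\item A group $G$ is \emph{crystallographic} if it has a normal subgroup $A\cong\ZZ^n$ of finite index which is its own centralizer. The quotient $P=G/A$ is the \emph{point group}. A torsion-free crystallographic group is a \emph{Bieberbach group}.
\end{enumerate}
\end{definition}

The Bieberbach groups are exactly the finitely generated torsion-free virtually abelian groups, or equivalently the fundamental groups of closed flat manifolds.

Torsion-free abelian groups are $C^*$-superrigid by a theorem of Scheinberg \cite{Sc}. So are finitely generated torsion-free $2$-step nilpotent groups \cite{ER}, free nilpotent groups \cite{Om}, and certain amalgamated free products \cite{CI}. For virtually abelian groups the problem was taken up by Knudby, Raum, Thiel, and White, who announced superrigidity for certain Bieberbach groups (see the introductions of \cite{CI,ER}). Chan, Lippert, Moutzouris, and Weld \cite{CLMW} proved that the $C^*$-algebra detects whether a group is crystallographic, as well as the dimension and the order of the point group. They deduced superrigidity for the $17$ crystallographic groups of dimension two. To our knowledge, the general case has remained open. Our main result settles it.

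\begin{theorem}[Section \ref{sec4}]\label{thm0.2}
Every crystallographic group is $C^*$-superrigid. In particular, every finitely generated torsion-free virtually abelian group is $C^*$-superrigid.
\end{theorem}

Some restriction on finite normal subgroups is needed, since $G\times\ZZ/4$ and $G\times(\ZZ/2)^2$ have isomorphic $C^*$-algebras. A finitely generated virtually abelian group is crystallographic exactly when it has no nontrivial finite normal subgroup.

The proof is modeled on that of the following algebraic statement, which uses the reflexive hull discriminant directly.

\begin{theorem}[Theorem \ref{thm2.3}]\label{thm0.3}
Let $G$ be a crystallographic group and let $\kk$ be a field in which the order of the point group is invertible. If $H$ is any group and $\kk G\cong\kk H$ as $\kk$-algebras, then $G\cong H$.
\end{theorem}

One cannot prove this by identifying $G$ with the units modulo scalars, even for Bieberbach groups. Indeed, Gardam's counterexamples to the unit conjecture \cite{Ga1,Ga2} lie in the group algebras of a Bieberbach group of dimension three, and one of them is defined over $\CC$.

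Continuous functions do not extend across small sets, so there are no reflexive hulls in $C^*(G)$. What survives is the principle behind them. We stratify the spectrum of the center by the discriminant ideals, discard the strata of real codimension at least three, and compute in the four local models that remain. These computations glue because the complement of the discarded set in a Euclidean covering space is simply connected. The resulting invariant is a degree two cohomology class. It is finer than every Morita invariant, as the next result shows.

\begin{theorem}[Theorem \ref{thm5.2}]\label{thm0.4}
There are nonisomorphic Bieberbach groups $G$ and $G'$ of dimension six such that $C^*(G)$ and $C^*(G')$ are stably isomorphic.
\end{theorem}

\begin{remark}
Several ingredients are due to others. The description of $C^*(G)$ by matrix-valued functions is a form of that of Taylor \cite{Ta}. Encoding $G$ by a twisted action on the dual space is familiar from crystallography and appears in \cite{GT}. Lemma \ref{lem3.2}(3) is an analogue of the main theorem of \cite{BY}. Proposition \ref{pro3.6} rests on the principle that an orbifold fundamental group is determined in codimension at most two \cite[Chapter 13]{Th}. The Brauer group argument in Theorem \ref{thm2.3} is standard in multiplicative invariant theory \cite{Sa}. The obstruction behind Theorem \ref{thm0.4} is of the kind studied by Charlap and Vasquez \cite{CV}.
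\end{remark}

Section \ref{sec1} fixes notation and recalls the discriminant ideals. In Section \ref{sec2} we compute the reflexive hull discriminant of $\kk G$ and prove Theorem \ref{thm0.3}. Section \ref{sec3} develops the topological counterpart, and Section \ref{sec4} completes the proof of Theorem \ref{thm0.2}. We finish in Section \ref{sec5} with the example of Theorem \ref{thm0.4}.

\section{Crystallographic groups and discriminant ideals}\label{sec1}

Throughout, $G$ is a crystallographic group, $A$ and $P$ are as in Definition \ref{def0.1}, and $N=|P|$. Objects attached to a second crystallographic group $G'$ carry a prime. Note that $A$ consists of the elements of $G$ with finitely many conjugates, so it is a characteristic subgroup. A finite normal subgroup of $G$ centralizes $A$ and is therefore trivial.

Put $A_\RR=A\otimes\RR$. Since $H^2(P,A_\RR)=0$, we may write
\[
G=\{(a+v_p,\,p)\mid a\in A,\ p\in P\}\subseteq A_\RR\rtimes P,
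\]
where $v_1=0$ and $v_{pr}\equiv v_p+pv_r \pmod A$. We call $(v_p)$ a \emph{vector system} for $G$ and set $g_p=(v_p,p)$. Conjugation by a translation replaces $v_p$ by $v_p+pw-w$ for some $w\in A_\RR$.

\begin{lemma}\label{lem1.1}
Let $H$ be a group with no nontrivial finite normal subgroup. Suppose that $\kk H$ satisfies a polynomial identity for some field $\kk$. Then $H$ has a torsion-free abelian normal subgroup of finite index which is its own centralizer.
\end{lemma}

\begin{proof}
Let $\Delta$ be the subgroup of elements with finitely many conjugates. It is torsion-free abelian by \cite[Theorem 4.2.10]{Pa} and has finite index by \cite[Theorem 5.2.14]{Pa}. An element centralizing $\Delta$ then has finitely many conjugates, so it lies in $\Delta$.
\end{proof}

\begin{definition}\cite{CPWZ,CGWZ}\label{def1.2}
Let $\Lambda$ be an algebra with center $Z$ and let $\tr:\Lambda\to Z$ be a $Z$-linear trace.
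\begin{enumerate}[(1)]
\item The \emph{modified discriminant ideal} $\MD_\ell(\Lambda/Z)$ is the ideal of $Z$ generated by the elements $\det(\tr(b_ic_j))_{i,j=1}^\ell$, where $b_i,c_j\in\Lambda$.
\item Suppose that $Z$ is a normal noetherian domain, that $\Lambda$ is prime and module-finite of rank $\ell$ over $Z$, and that $\tr$ is the regular trace. The \emph{$\cR$-discriminant ideal} $\cR(\Lambda/Z)$ is the reflexive hull $\MD_\ell(\Lambda/Z)^{\vee\vee}$, where $(-)^\vee=\Hom_Z(-,Z)$.
\end{enumerate}
\end{definition}

The ideal in (2) is preserved by isomorphisms and is determined by its localizations at height one primes $\fp$. There $\Lambda_\fp$ is free over $Z_\fp$, and $\cR(\Lambda/Z)_\fp$ is generated by $\det(\tr(b_ic_j))$ for any two bases $\{b_i\}$ and $\{c_j\}$ (cf.\ \cite[Section 2]{CGWZ}).

\section{The $\cR$-discriminant of a group algebra}\label{sec2}

In this section $\kk$ is a field in which $N$ is invertible. Extending scalars does not affect Theorem \ref{thm0.3}, so we take $\kk$ to be algebraically closed. Let $T$ be the torus $\Spec\kk A$ and let $K$ be its function field. The center of $\kk G$ is the normal domain $Z=(\kk A)^P$, with fraction field $F=K^P$. The quotient ring of $\kk G$ is the crossed product $\bigoplus_p Kg_p$, which has dimension $N^2$ over $F$.

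\begin{lemma}\label{lem2.1}
A height one prime $\fp$ of $Z$ contains $\cR(\kk G/Z)$ if and only if it ramifies in $K$. In that case its inertia groups have order two.
\end{lemma}

\begin{proof}
For $f\in K$, the regular trace of $fg_p$ is $N\Tr_{K/F}(f)$ if $p=1$ and is zero otherwise. Let $\{b_i\}$ be a $Z_\fp$-basis of $(\kk A)_\fp$. Then $\{b_ig_p\}$ and $\{g_r\inv b_j\}$ are bases of $(\kk G)_\fp$, and
\[
\tr(b_ig_p\,g_r\inv b_j)=N\delta_{pr}\Tr_{K/F}(b_ib_j).
\]
Hence $\cR(\kk G/Z)_\fp$ is generated by the $N$th power of the discriminant of $(\kk A)_\fp$ over $Z_\fp$. This proves the first assertion.

The inertia groups are cyclic because the ramification is tame. A nontrivial inertia element $p$ fixes a hypersurface of $T$ pointwise, so $p-1$ has rank one on $A$. An integer matrix of finite order with this property has order two.
\end{proof}

\begin{lemma}\label{lem2.2}
Let $G'$ be crystallographic and let $\kk G\cong\kk G'$. Identify $Z$ with $Z'$ by this isomorphism. Then $K$ and $K'$ are isomorphic over $F$.
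\end{lemma}

\begin{proof}
Comparing ranks gives $N=N'$. Embed $K$ and $K'$ in an algebraic closure of $F$, put $M=KK'$, and let $Y$ be the normalization of $\Spec Z$ in $M$. The group $\Gal(M/F)$ embeds in $P\times P'$, so its order is invertible in $\kk$.

Let $\fp$ be a height one prime of $Z$. The two $\cR$-discriminant ideals agree, so by Lemma \ref{lem2.1} the inertia groups of $\fp$ in $K$ and in $K'$ have the same order. An inertia group in $M$ is cyclic, surjects onto both of them, and embeds in their product. It therefore maps isomorphically onto each. Thus $Y\to T$ and $Y\to T'$ are unramified in codimension one, and they are \'etale by purity of the branch locus.

A connected Galois \'etale cover of a torus, of degree invertible in $\kk$, is an isogeny from a torus \cite{BS}. Hence $\mathcal O(Y)^\times/\kk^\times$ is a lattice containing $A$, and $\Gal(M/K)$ acts trivially on it. Conversely, an element of $\Gal(M/F)$ that acts trivially on this lattice has trivial image in $P$, since $P$ acts faithfully on $A$. So $\Gal(M/K)$ is the kernel of the action on the lattice. The same holds for $\Gal(M/K')$, and therefore $K=K'$.
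\end{proof}

\begin{theorem}\label{thm2.3}
If $H$ is a group and $\kk G\cong\kk H$, then $G\cong H$.
\end{theorem}

\begin{proof}
The algebra $\kk H$ is prime, noetherian, and PI. Primeness excludes nontrivial finite normal subgroups, and the noetherian property makes every subgroup finitely generated. By Lemma \ref{lem1.1}, $G':=H$ is crystallographic.

By Lemma \ref{lem2.2} we may assume that $K=K'$. Then $P=P'$, and $\kk A=\kk A'$ is the integral closure of $Z$ in $K$. Hence the $P$-modules $A$ and $A'$ are both identified with $(\kk A)^\times/\kk^\times$. The two crossed products are isomorphic over $F$, so their factor sets agree in $H^2(P,K^\times)$. Since $\kk A$ is a UFD, $K^\times/(\kk A)^\times$ is a permutation module, and its first cohomology vanishes. Therefore the factor sets already agree in $H^2(P,(\kk A)^\times)$. Their images in $H^2(P,A)$ are the extension classes of $G$ and $G'$, so $G\cong G'$.
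\end{proof}

\begin{question}
Does Theorem \ref{thm0.3} hold when the characteristic of $\kk$ divides $N$?
\end{question}

\section{Discriminant strata of the group $C^*$-algebra}\label{sec3}

This section proves the topological counterparts of Lemmas \ref{lem2.1} and \ref{lem2.2}. Since $G$ is amenable, we write $C^*(G)$ for $C^*_r(G)$.

\subsection{A model for $C^*(G)$}
Set $\be(t)=e^{2\pi it}$ and
\[
V=\Hom(A,\RR),\qquad L=\Hom(A,\ZZ),\qquad \Gamma=L\rtimes P,\qquad X=V/\Gamma,
\]
where $(\lambda,p)x=\lambda+px$. We give $V$ a $P$-invariant inner product, and we write $[x]$ for the image of $x$ in $X$. Let $\{\xi_r\}_{r\in P}$ be the standard basis of $\CC^N=\ell^2(P)$. For $x\in V$, define a unitary representation of $G$ by
\[
\pi_x(a,p)\xi_r=\be(\langle x,(pr)\inv a\rangle)\,\xi_{pr}.
\]
For $\lambda\in L$ and $p\in P$, define
\[
\rho(\lambda)\xi_r=\be(\langle\lambda,r\inv v_r\rangle)\,\xi_r,\qquad
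\rho(p)\xi_r=\xi_{rp\inv},\qquad \rho(\lambda,p)=\rho(\lambda)\rho(p).
\]
The relation $v_{pr}\equiv v_p+pv_r$ gives $\pi_{\gamma x}=\Ad\rho(\gamma)\circ\pi_x$ for $\gamma\in\Gamma$. It also gives
\begin{equation}\label{E3.0.1}\tag{E3.0.1}
\rho(\gamma)\rho(\lambda)\rho(\gamma)\inv=\be(\langle p\lambda,v_p\rangle)\,\rho(p\lambda)
\end{equation}
whenever $\gamma$ has linear part $p$. Thus $\rho$ is a projective representation of $\Gamma$, with multiplier
\begin{equation}\label{E3.0.2}\tag{E3.0.2}
\omega\big((\lambda,p),(\mu,r)\big)=\be(\langle p\mu,v_p\rangle).
\end{equation}

\begin{lemma}\label{lem3.1}
The representations $\pi_x$ identify $C^*(G)$ with
\[
\cC=\{c\in C(V,M_N(\CC))\mid c(\gamma x)=\rho(\gamma)c(x)\rho(\gamma)\inv\text{ for all }\gamma\in\Gamma,\ x\in V\}.
\]
\end{lemma}

\begin{proof}
An element $c\in\cC$ is determined by the column $c(x)\xi_1$, since $c(x)\xi_r=\rho(r)\inv c(rx)\xi_1$. By $L$-equivariance this column has the form
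\[
\sum_{p}\be(\langle x,p\inv v_p\rangle)f_p(x)\,\xi_p,\qquad f_p\in C(V/L)=C^*(A).
\]
This is the corresponding column of $\pi_x(\sum_pg_pf_p)$. As $C^*(G)=\bigoplus_pg_pC^*(A)$, the map is bijective.
\end{proof}

A \emph{small ball} at $x$ is an open ball $B$ centered at $x$ that is disjoint from $\gamma B$ for all $\gamma$ outside the stabilizer $\Gamma_x$. Then $B/\Gamma_x$ is open in $X$, and $\Gamma_y\subseteq\Gamma_x$ for $y\in B$. Let $\cD_x$ be the span of $\rho(\Gamma_x)$, and let $\cC_x$ be its commutant in $M_N(\CC)$. Using a radial bump function on $B$, we see that
\begin{equation}\label{E3.1.1}\tag{E3.1.1}
\text{for each $b\in\cC_x$, some $c\in\cC$ is identically equal to $b$ near $x$.}
\end{equation}
So $\cC_x$ is the image of evaluation at $x$.

\begin{lemma}\label{lem3.2}
Retain the notation above.
\begin{enumerate}[(1)]
\item The elements $\rho(\gamma)$, $\gamma\in\Gamma_x$, form a basis of $\cD_x$. A simple $\cD_x$-module of dimension $d$ occurs in $\CC^N$ with multiplicity $dN/|\Gamma_x|$. Hence $\dim\cC_x=N^2/|\Gamma_x|$.
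\item The center of $\cC$ is $C(X)$. The quotient of $\cC$ by the closed ideal generated by the maximal ideal of $[x]$ is $\cC_x$.
\item With respect to the matrix trace, $\MD_\ell(\cC/C(X))$ vanishes at $[x]$ if and only if $N^2/|\Gamma_x|<\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $1\ne\gamma\in\Gamma_x$, then $\gamma$ has nontrivial linear part, so $\rho(\gamma)$ has zero diagonal. Thus the character of $\CC^N$ is $N/|\Gamma_x|$ times the regular character of the twisted group algebra of $\Gamma_x$. The assertions follow.

(2) A central element is scalar at the points with trivial stabilizer, and these are dense. If $c(x)=0$, then $c$ is a norm limit of elements $fc$ with $f\in C(X)$ vanishing at $[x]$.

(3) The trace form is nondegenerate on the $*$-algebra $\cC_x$, so its rank is $\dim\cC_x$.
\end{proof}

\subsection{The strata of codimension at most two}
By Lemma \ref{lem3.2}(3), the discriminant ideals cut $X$ into the level sets of the function $[x]\mapsto|\Gamma_x|$. We call these the \emph{discriminant strata}. In a small ball $B$ at $x$, the stratum through $x$ is the fixed set $B^{\Gamma_x}$. Its codimension will be called the \emph{codimension of $x$}.

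\begin{definition}\label{def3.3}
Let $V^\circ$ be the set of points of codimension at most two. A point $x\in V^\circ$ is of exactly one of the following types.
\begin{enumerate}[(1)]
\item It is \emph{regular} if $\Gamma_x=1$. We write $U$ for the set of regular points.
\item It is a \emph{mirror point} if $\Gamma_x$ is generated by one reflection.
\item It is a \emph{rotation point} if $\Gamma_x$ is generated by a rotation of order $m\ge2$ about an axis of codimension two.
\item It is a \emph{corner point} if $\Gamma_x$ is dihedral of order $2m\ge4$, generated by two reflections.
\end{enumerate}
\end{definition}

The complement of $V^\circ$ is a locally finite union of affine subspaces of codimension at least three. By general position, \emph{$V^\circ$ is connected and simply connected}. Similarly, the regular and mirror points of a connected open set form a connected set.

\begin{hypothesis}\label{hyp3.4}
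Let $G$ and $G'$ be crystallographic, and let $\phi:\cC\to\cC'$ be a $*$-isomorphism. Let $h:X\to X'$ be the homeomorphism induced on the spectra of the centers.
\end{hypothesis}

\begin{lemma}\label{lem3.5}
Assume Hypothesis \ref{hyp3.4}. Then $N=N'$ and $n=n'$. The map $h$ preserves stabilizer orders, codimensions, and the four types in Definition \ref{def3.3}.
\end{lemma}

\begin{proof}
By Lemma \ref{lem3.2}(2), $h$ preserves $\dim\cC_x$. The maximum of this function is $N^2$, so $N=N'$ and $h$ preserves the discriminant strata. Invariance of domain shows that their local dimensions are preserved. Finally, a point of codimension two is a corner point exactly when it is a limit of mirror points.
\end{proof}

\begin{proposition}\label{pro3.6}
Assume Hypothesis \ref{hyp3.4}. There are a homeomorphism $f:V^\circ\to V'^\circ$ and an isomorphism $\theta:\Gamma\to\Gamma'$ such that $[f(x)]=h([x])$ and $f(\gamma x)=\theta(\gamma)f(x)$.
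\end{proposition}

\begin{proof}
By a \emph{local lift} on an open set $O\subseteq V^\circ$ we mean an open embedding $f:O\to V'$ with $[f(x)]=h([x])$.

We first show that two local lifts $f_1,f_2$ on a connected set $O$ differ by a unique element of $\Gamma'$. On regular points of $f_1(O)$, we have $f_2f_1\inv(y)=\gamma(y)y$ with $\gamma(y)\in\Gamma'$ locally constant. Near a mirror point with reflection $s$, let $\gamma_+$ and $\gamma_-$ be its values on the two sides. By continuity, $\gamma_-$ is $\gamma_+$ or $\gamma_+s$. The second possibility contradicts the injectivity of $f_2f_1\inv$. Hence $\gamma(y)$ is constant, and the claim follows from the density of the regular points.

Next we construct a local lift near each $x\in V^\circ$. Choose $x'$ over $h([x])$, and small balls $B$ at $x$ and $B'$ at $x'$ with $h(B/\Gamma_x)\subseteq B'/\Gamma'_{x'}$. If $x$ is regular, there is nothing to do.

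Suppose that $x$ is a mirror or corner point. Identify the two quotients with closed chambers in $B$ and $B'$. By Lemma \ref{lem3.5}, $h$ sends each open wall into an open wall. In the corner case it sends the two walls into different walls, because its image is a neighborhood of $x'$. Matching the wall reflections defines an isomorphism $\vartheta:\Gamma_x\to\Gamma'_{x'}$. Put $f(\gamma y)=\vartheta(\gamma)h(y)$ for $y$ in the closed chamber. This map is well defined, continuous, and injective, so it is open by invariance of domain.

Suppose that $x$ is a rotation point of order $m$. After the axes are removed, both quotients have fundamental group $\ZZ$, and $B$ and $B'$ give the coverings corresponding to $m\ZZ$. The map $\ZZ\to\ZZ$ induced by $h$ is onto, since the image of $h$ contains the quotient of a smaller ball at $x'$. Hence $h$ lifts to these coverings, compatibly with an isomorphism of deck groups. The lift is injective. It extends continuously to the axis, where the quotient maps are one-to-one, and the extension is a local lift.

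The germs of local lifts therefore form a principal $\Gamma'$-covering of $V^\circ$. As $V^\circ$ is simply connected, there is a global section $f$, unique up to $\Gamma'$. Construct $f'$ from $h\inv$ in the same way. Then $f'f$ and $ff'$ are locally lifts of the identity maps, so they are elements of $\Gamma$ and $\Gamma'$. Thus $f$ is a homeomorphism. For $\gamma\in\Gamma$, the map $f\gamma$ is another global section, so $f\gamma f\inv\in\Gamma'$. By symmetry, $\theta(\gamma)=f\gamma f\inv$ is an isomorphism.
\end{proof}

\section{Proof of Theorem \ref{thm0.2}}\label{sec4}

Proposition \ref{pro3.6} recovers $P$ and its action on $A$. It remains to recover the vector system. Until the end of Proposition \ref{pro4.3} we assume Hypothesis \ref{hyp3.4}, and we use $f$ and $\theta$ to identify $V^\circ$ with $V'^\circ$ and $\Gamma$ with $\Gamma'$. All balls are taken in $V$.

For $x\in V^\circ$, the rule $\phi_x(c(x))=\phi(c)(x)$ defines a $*$-isomorphism $\phi_x:\cC_x\to\cC'_x$. These satisfy
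\begin{equation}\label{E4.0.1}\tag{E4.0.1}
\phi_{\gamma x}=\Ad\rho'(\gamma)\circ\phi_x\circ\Ad\rho(\gamma)\inv.
\end{equation}
For $y$ near $x$ we have $\cC_x\subseteq\cC_y$. By \eqref{E3.1.1},
\begin{equation}\label{E4.0.2}\tag{E4.0.2}
\text{for each $b\in\cC_x$, the map $y\mapsto\phi_y(b)$ is continuous near $x$.}
\end{equation}

For a regular point $y$, put
\[
\cM_y=\{u\in SU(N)\mid \phi_y=\Ad u\}.
\]
These sets form a principal covering $\cM\to U$ for the group $\mu_N$ of $N$th roots of unity. Let $R$ and $R'$ be unitary scalar multiples of $\rho(\gamma)$ and $\rho'(\gamma)$ with $\det R=\det R'$. By \eqref{E4.0.1}, the map $u\mapsto R'uR\inv$ sends $\cM_y$ to $\cM_{\gamma y}$.

Our aim is to extend $\cM$ to $V^\circ$. Let $x$ be a mirror point with reflection $s$, and let $J$ be a self-adjoint unitary multiple of $\rho(s)$. The center of $\cC_x$ is spanned by $1$ and $J$. So $J'=\phi_x(J)$ is a nonscalar self-adjoint unitary in the center of $\cC'_x$, and hence it is a multiple of $\rho'(s)$. Both $J$ and $J'$ have trace zero, so $\det J=\det J'$. Define
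\[
\sigma_x(u)=J'uJ.
\]
This involution is independent of the sign of $J$ and sends $\cM_y$ to $\cM_{sy}$. By \eqref{E4.0.2}, it is locally constant along the set of mirror points. By \eqref{E4.0.1}, $\sigma_{\gamma x}$ is the conjugate of $\sigma_x$ by the operator $u\mapsto\rho'(\gamma)u\rho(\gamma)\inv$.

\begin{definition}\label{def4.1}
Let $O\subseteq V^\circ$ be open. A \emph{coherent section} on $O$ is a continuous section $u$ of $\cM$ over $O\cap U$ with the following property. For each mirror point $x\in O$, with reflection $s$, we have $u(sy)=\sigma_x(u(y))$ for all regular $y$ near $x$.
\end{definition}

The ratio of two coherent sections is a locally constant $\mu_N$-valued function that takes the same value on both sides of each mirror. It is therefore constant when $O$ is connected. The next lemma is the main computation.

\begin{lemma}\label{lem4.2}
Every $x\in V^\circ$ has a neighborhood on which a coherent section exists.
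\end{lemma}

\begin{proof}
Let $B$ be a small ball at $x$. The assertion is clear if $x$ is regular. If $x$ is a mirror point, choose a section over one open half of $B$ and extend it to the other half by $\sigma_x$.

Now let $x$ have codimension two. By Lemma \ref{lem3.2}(1), a simple $\cC_x$-module of dimension $k$ occurs in $\CC^N$ with multiplicity $k|\Gamma_x|/N$, and the same holds for $\cC'_x$. Hence $\phi_x$ is conjugation by an element of $SU(N)$. After conjugating $\cC'$ and $\rho'$ by a constant matrix, we may assume that $\cC_x=\cC'_x$ and that $\phi_x$ is the identity. Taking commutants gives $\cD_x=\cD'_x$, and we denote this algebra by $\cD$.

\smallskip\noindent
\textbf{Case 1:} $x$ is a rotation point. Let $g\in\Gamma_x$ be the rotation through $2\pi/m$. Choose multiples $R$ and $R'$ of $\rho(g)$ and $\rho'(g)$ with $R^m=R'^m=1$. The algebra $\cD\cong\CC^m$ has $m$ characters, each occurring $N/m$ times in $\CC^N$. Let $d:\cD\to\CC$ be their product, so that $\det b=d(b)^{N/m}$ for $b\in\cD$. Each of $R$ and $R'$ generates $\cD$, so the characters take every $m$th root of unity exactly once on it. Thus $d(R)=d(R')$ and $\det R=\det R'$.

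Let $E(u)$ be the average of $kuk\inv$ over the unitary group of $\cC_x$. Then $E:M_N(\CC)\to\cD$ is a $\cD$-bimodule map. For $u\in\cM_y$ and a unitary $k\in\cC_x$, we have
\[
\|kuk\inv-u\|=\|k-\phi_y(k)\|.
\]
By \eqref{E4.0.2}, this tends to zero as $y\to x$, uniformly in $k$. After shrinking $B$, we may therefore assume that
\begin{equation}\label{E4.2.1}\tag{E4.2.1}
|\det E(u)-1|<1\qquad\text{for all $y\in B\cap U$ and $u\in\cM_y$.}
\end{equation}

Let $y(t)$, $t\in\RR$, parametrize a circle in $B$ around the axis, with $y(t+1)=gy(t)$. Choose a continuous lift $u(t)\in\cM_{y(t)}$. There is a constant $\zeta\in\mu_N$ with $u(t+1)=\zeta R'u(t)R\inv$, so the monodromy of $\cM$ around the circle is $\zeta^m$. Put $\delta(t)=d(E(u(t)))$. Then
\[
\delta(1)=\zeta^m\delta(0),\qquad \delta(t)^{N/m}=\det E(u(t)).
\]
By \eqref{E4.2.1}, $\delta(t)$ is a constant multiple of the principal $(N/m)$th root of $\det E(u(t))$. This determinant has the same value at $t=0$ and $t=1$, because $\zeta^N=1$. Hence $\delta(1)=\delta(0)\neq0$ and $\zeta^m=1$. The circle generates $\pi_1(B\cap U)$, so $\cM$ has a section over $B\cap U$. It is coherent, since $B$ contains no mirror points.

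\smallskip\noindent
\textbf{Case 2:} $x$ is a corner point. Fix a chamber in $B$, with wall reflections $s_1$ and $s_2$. Let $J_i$ be a self-adjoint unitary multiple of $\rho(s_i)$. For $y$ on the open wall of $s_i$, the matrix $J'_i=\phi_y(J_i)$ is independent of $y$, since the wall is connected. The matrices
\[
\epsilon=(J_1J_2)^m,\qquad \epsilon'=(J'_1J'_2)^m
\]
are scalars. Conjugation by $J_1$, respectively $J'_1$, inverts them, so they are signs. We claim that $\epsilon=\epsilon'$.

If $\epsilon=1$ or $\epsilon'=1$, then $\cD$ is the group algebra of $\Gamma_x$ by Lemma \ref{lem3.2}(1), so it has a one-dimensional representation. Hence if $\cD$ has no such representation, then $\epsilon=\epsilon'=-1$.

Otherwise, let $\psi$ be a one-dimensional representation of $\cD$, and let $z$ be the corresponding central projection of $\cD$. Then $z\in\cC_x$. For $y$ on the open wall of $s_i$, the equation $zJ_i=\psi(J_i)z$ holds in $\cC_y$. Apply $\phi_y$ and let $y$ tend to $x$ along the wall. By \eqref{E4.0.2} we obtain $zJ'_i=\psi(J_i)z$, so $\psi(J'_i)=\psi(J_i)$. Therefore $\epsilon'=\psi(J'_1J'_2)^m=\psi(J_1J_2)^m=\epsilon$, which proves the claim.

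By the claim, the involutions $u\mapsto J'_iuJ_i$ satisfy the dihedral relation. They define an action $\gamma\mapsto\sigma_\gamma$ of $\Gamma_x$ on matrices, and $\sigma_\gamma$ sends $\cM_y$ to $\cM_{\gamma y}$. Choose a section $u$ over the open chamber, which is convex, and extend it by $u(\gamma y)=\sigma_\gamma(u(y))$. Every mirror point of $B$ is a translate under some $\gamma\in\Gamma_x$ of a point on the wall of some $s_i$. The involution attached to it is $\sigma_{\gamma s_i\gamma\inv}$. Hence $u$ is coherent.
\end{proof}

\begin{proposition}\label{pro4.3}
Assume Hypothesis \ref{hyp3.4}. Then $G\cong G'$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem4.2}, the germs of coherent sections form a principal $\mu_N$-covering of the simply connected space $V^\circ$. So there is a coherent section $u$ on $V^\circ$, unique up to $\mu_N$. Put $S_\gamma(b)=\rho'(\gamma)b\rho(\gamma)\inv$. A constant multiple of $y\mapsto S_\gamma(u(\gamma\inv y))$ is again a coherent section. Hence there are scalars $\beta(\gamma)$ of modulus one with
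\begin{equation}\label{E4.3.1}\tag{E4.3.1}
S_\gamma(u(y))=\beta(\gamma)\,u(\gamma y)\qquad\text{for all }y\in U.
\end{equation}

The lattices $L$ and $L'$ are the subgroups of elements with finitely many conjugates, so $\theta(L)=L'$. We may thus identify $L$ with $L'$, $P$ with $P'$, and $A$ with $A'$, compatibly with the actions. Both $\rho$ and $\rho'$ are homomorphisms on $L$. By \eqref{E4.3.1}, $\beta$ restricts to a character of $L$, say $\beta(\lambda)=\be(\langle\lambda,w\rangle)$ with $w\in A_\RR$.

Let $\gamma$ have linear part $p$. By \eqref{E3.0.1},
\[
S_\gamma S_\lambda S_\gamma\inv=\be(\langle p\lambda,v'_p-v_p\rangle)\,S_{p\lambda}.
\]
Applying both sides to $u(y)$ gives $\beta(\lambda)=\be(\langle p\lambda,v'_p-v_p\rangle)\beta(p\lambda)$ for all $\lambda\in L$. This says that $v'_p\equiv v_p+pw-w\pmod A$. Hence $G$ and $G'$ are conjugate in $A_\RR\rtimes P$.
\end{proof}

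It remains to treat an arbitrary second group. The following lemma is essentially contained in \cite{CLMW}; we include a short proof.

\begin{lemma}\label{lem4.4}
If $H$ is a discrete group with $C^*_r(H)\cong C^*(G)$, then $H$ is crystallographic.
\end{lemma}

\begin{proof}
The algebra $\CC H$ embeds in $\cC$, so it is PI. Since $X$ is connected, $\cC$ has no nontrivial central projections, and so $H$ has no nontrivial finite normal subgroup. Let $\Delta\subseteq H$ be the subgroup given by Lemma \ref{lem1.1}, and put $Q=H/\Delta$. We must show that $\Delta$ is finitely generated.

The dual $\widehat\Delta$ is a compact connected group. The fixed set of a nontrivial element of $Q$ is a proper closed subgroup, so it is nowhere dense. Therefore $Q$ acts freely on a dense open set $O\subseteq\widehat\Delta$. Write $C^*_r(H)=\bigoplus_{q\in Q}h_qC(\widehat\Delta)$, where the $h_q$ are coset representatives. It follows that the center is $C(\widehat\Delta/Q)$, and that the fiber over the orbit of $\chi$ has dimension $|Q|\cdot|Q\chi|$. Comparing the loci of maximal fiber dimension, we find that $O/Q$ is homeomorphic to the manifold $U/\Gamma$. So $\widehat\Delta$ is locally Euclidean. A locally Euclidean compact connected abelian group is a torus, and the assertion follows.
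\end{proof}

Theorem \ref{thm0.2} now follows from Lemma \ref{lem4.4}, Lemma \ref{lem3.1}, and Proposition \ref{pro4.3}.

\begin{question}
Are torsion-free virtually abelian groups that are not finitely generated also $C^*$-superrigid? Our argument uses that $\widehat A$ is a manifold, so it does not cover them.
\end{question}

\section{An example}\label{sec5}

Equation \eqref{E4.3.1} shows that $C^*(G)$ determines the class of the multiplier $\omega$ in $H^2(\Gamma,S^1)$. In this section we show that the stable isomorphism class of $C^*(G)$ does not.

Let $P=\{\pm1,\pm i,\pm j,\pm k\}$ act by left multiplication on the lattice $L_0$ of Hurwitz quaternions. Put $A_0=\Hom(L_0,\ZZ)$. The form
\[
\Omega(x,y)=\re\big(x(i+j)\bar y\big)
\]
is alternating and $P$-invariant. It is integral on $L_0$, because a Hurwitz quaternion of even norm has integer coordinates. A \emph{semicharacter} is a function $\chi:L_0\to S^1$ with
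\[
\chi(\lambda+\mu)=(-1)^{\Omega(\lambda,\mu)}\chi(\lambda)\chi(\mu).
\]
Semicharacters exist, since $\Omega$ has a quadratic refinement modulo two.

\begin{lemma}\label{lem5.1}
No semicharacter is $P$-invariant.
\end{lemma}

\begin{proof}
Suppose that $\chi$ is invariant. Then $\chi(\lambda)^2=\chi(\lambda)\chi(-\lambda)=1$, and so $\chi(\lambda+p\lambda)=(-1)^{\Omega(\lambda,p\lambda)}$ for all $p\in P$. Let $\varpi=(1+i+j+k)/2$. We have
\[
i+(-j)i=i+k=\varpi+i\varpi.
\]
However, $\Omega(i,k)=1$, whereas $\varpi(i+j)\bar\varpi=j+k$ gives $\Omega(\varpi,i\varpi)=0$. This is a contradiction.
\end{proof}

Fix a semicharacter $\chi$. For $p\in P$, the function $\mu\mapsto\chi(\mu)/\chi(p\inv\mu)$ is a character of $L_0$. Write it as $\be(\langle\mu,v^0_p\rangle)$, with $v_1^0=0$. Then $(v^0_p)$ is a vector system, and it defines a crystallographic group $G_0$ with lattice $A_0$ and point group $P$. If $v^0_p\equiv w-pw$ for some $w$, then $\chi(\mu)\be(-\langle\mu,w\rangle)$ would be an invariant semicharacter. So $G_0$ does not split over $A_0$, by Lemma \ref{lem5.1}.

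Let $G_1=\langle a,b\mid bab\inv=a\inv\rangle$ be the Klein bottle group, and map it onto $P$ by $a\mapsto i$, $b\mapsto j$. The kernel $A_1$ has finite index in $\langle a,b^2\rangle\cong\ZZ^2$. Thus $A_1\cong\ZZ^2$, and $-1\in P$ acts trivially on it. Form the fiber products
\[
G=(A_0\rtimes P)\times_PG_1,\qquad G'=G_0\times_PG_1.
\]

\begin{theorem}\label{thm5.2}
The groups $G$ and $G'$ are nonisomorphic Bieberbach groups of dimension six, and $C^*(G)$ is stably isomorphic to $C^*(G')$.
\end{theorem}

\begin{proof}
Both groups are crystallographic, with lattice $A=A_0\oplus A_1$ and point group $P$. They are torsion-free, being extensions of $G_1$ by $A_0$. The sublattice $A_1$ is the fixed lattice of the unique involution of $P$. Hence an isomorphism $G\cong G'$ would induce an isomorphism $A_0\rtimes P\cong G_0$, which is impossible.

The two groups have the same $V$ and $\Gamma$. Their vector systems can be taken to be $(0,v^1_p)$ and $(v^0_p,v^1_p)$, where $(v^1_p)$ comes from $G_1$. Extend $\chi$ to $L$ and $\Omega$ to $V$ by projecting to the first summand. For $\gamma=(\lambda,p)$ and $\eta=(\mu,r)$, formula \eqref{E3.0.2} gives $\omega'(\gamma,\eta)/\omega(\gamma,\eta)=\chi(p\mu)/\chi(\mu)$. Define
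\[
\tau_\gamma(x)=\chi(\lambda)\,\be\big(\tfrac12\Omega(\lambda,px)\big).
\]
The invariance of $\Omega$ and the definition of a semicharacter yield
\begin{equation}\label{E5.2.1}\tag{E5.2.1}
\frac{\tau_\gamma(\eta x)\,\tau_\eta(x)}{\tau_{\gamma\eta}(x)}
=\frac{\chi(\mu)}{\chi(p\mu)}=\frac{\omega(\gamma,\eta)}{\omega'(\gamma,\eta)}.
\end{equation}

Let $\mathcal E$ be the space of continuous functions $F:V\to M_8(\CC)$ satisfying
\[
F(\gamma x)=\tau_\gamma(x)\rho'(\gamma)F(x)\rho(\gamma)\inv\qquad\text{for all }\gamma\in\Gamma.
\]
These conditions are compatible by \eqref{E5.2.1}. The space $\mathcal E$ is a $\cC'$-$\cC$-bimodule, with inner products $F_1F_2^*\in\cC'$ and $F_1^*F_2\in\cC$.

Fix $x\in V$. By \eqref{E5.2.1}, the projective representations $\rho$ and $\gamma\mapsto\tau_\gamma(x)\rho'(\gamma)$ of $\Gamma_x$ have the same multiplier. They also have the same character, so they admit a unitary intertwiner. Multiply it by a bump function on a small ball at $x$ and average over $\Gamma$. This produces an element $F\in\mathcal E$ with $F(x)$ unitary. Since $X$ is compact, there are finitely many $F_\nu\in\mathcal E$ such that $\sum F_\nu F_\nu^*$ and $\sum F_\nu^*F_\nu$ are invertible. Thus $\mathcal E$ is an imprimitivity bimodule. Morita equivalent unital $C^*$-algebras are stably isomorphic \cite{BGR}, which completes the proof.
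\end{proof}

\end{document}
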